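\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lin}{\mathrm{lin}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cubic Klein--Gordon scattering via weak limits]
{Scattering for the two-dimensional cubic Klein--Gordon equation via weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
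Killip, Stovall, and Visan proved that spacetime bounds for the cubic Schr\"odinger
equation on $\R^2$ imply spacetime bounds and scattering for the real cubic Klein--Gordon
equation in the energy space, below the ground state in the focusing case. We give a short
proof of their theorem. It uses no profile decomposition, no stability theory, and no
approximate solutions. We take weak limits of exact solutions and then count bubbles of
concentration by Bessel's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{nlkg}
u_{tt}-\Delta u+u+\mu u^3=0,\qquad (t,x)\in\R\times\R^2,
\end{equation}
which is called defocusing when $\mu=1$ and focusing when $\mu=-1$. By a \emph{solution}
we mean a function $u$ that obeys the Duhamel formula and for which $\vec u:=(u,u_t)$ is
continuous in time with values in $\HH:=H^1(\R^2)\times L^2(\R^2)$. Solutions conserve
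energy and momentum,
\[
E(u):=\int_{\R^2}\tfrac12\bigl(u_t^2+|\nabla u|^2+u^2\bigr)+\tfrac\mu4u^4\,dx,
\qquad P(u):=-\int_{\R^2}u_t\nabla u\,dx,
\]
but not the mass $M(u(t)):=\|u(t)\|_2^2$. The focusing equation has the static solution
$Q$, the positive radial $H^1$ solution of $\Delta Q+Q^3=Q$, which does not scatter.

\begin{definition}[Admissible solutions]
In the defocusing case every solution is \emph{admissible} and $E_{\max}:=\infty$. In the
focusing case $E_{\max}:=E(Q)$, and $u$ is \emph{admissible} if $E(u)<E(Q)$ and
$M(u(0))<M(Q)$.
\end{definition}

At large length scales, \eqref{nlkg} contains the mass-critical Schr\"odinger equation.
The theorem of Killip, Stovall, and Visan says that this is the only obstacle to scattering.

\begin{hypothesis}[Spacetime bounds for NLS]\label{H:NLS}
For every $w_0\in L^2(\R^2)$, with $M(w_0)<M(Q)$ if $\mu=-1$, the equation
\begin{equation}\label{nls}
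iw_t+\Delta w=\mu|w|^2w,\qquad w(0)=w_0,
\end{equation}
has a global solution, and $\|w\|_{L^4(\R\times\R^2)}\le C(M(w_0))$ for a continuous
function $C$.
\end{hypothesis}

\begin{theorem}[Spacetime bounds and scattering, \cite{KSV}]\label{T:main}
Fix $\mu=\pm1$ and assume Hypothesis~\ref{H:NLS} for this sign. Then every admissible
solution of \eqref{nlkg} is global and obeys
\[
\|u\|_{L^\infty_tH^1_x}+\|u_t\|_{L^\infty_tL^2_x}+\|u\|_{L^4(\R\times\R^2)}\le C(E(u)).
\]
Moreover, there are solutions $u^\pm$ of the linear Klein--Gordon equation such that
$\|\vec u(t)-\vec u^{\,\pm}(t)\|_\HH\to0$ as $t\to\pm\infty$.
\end{theorem}

Dodson \cite{D1,D2} has proved the hypothesis for both signs, so the conclusion is now
unconditional; see also \cite{Wang} for a recent proof in the defocusing case. Some input
of this kind is unavoidable, since Nakanishi \cite{N08} showed that Klein--Gordon bounds
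imply Schr\"odinger bounds. Powers higher than cubic were treated in \cite{N99,IMN}.

The proof in \cite{KSV} follows the method of Kenig and Merle \cite{KM1,KM2}. It develops
a linear profile decomposition that incorporates Lorentz boosts. For each large-scale
profile, it builds an approximate solution from a solution of \eqref{nls}, corrects it for
nonresonant terms, continues it to all times, and boosts it. The resulting nonlinear
profiles are then added together using a stability theorem. The same scheme has been
carried out in dimension one \cite{IIO} and in dimensions three and higher \cite{CGM}.
The latter paper also shortens the linear theory, by showing that the decomposition into
tubes in \cite{KSV} can be dropped.

We also argue by way of a minimal counterexample, and we also use Tao's bilinear
restriction theorem. However, none of the steps listed in the previous paragraph appears
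below. Lorentz invariance is used once, for a smooth solution with compactly supported
data, to remove its momentum. No result of \cite{KSV} is assumed.

\subsection{Outline of the proof}
Suppose that $u_n$ have bounded energy and diverging $L^4_{t,x}$ norms. We cut the time
axis into intervals that each carry the same small amount of $L^4_{t,x}$ norm. On each
interval, $u_n^3$ correlates with a linear wave packet (Section~\ref{S:refined}). The
position, time, frequency, and scale of this packet form a \emph{frame}
(Section~\ref{S:frames}).

In Section~\ref{S:limits} we view $u_n$ in a frame and pass to the limit. If the scale
diverges, the limit solves NLS, because the nonresonant terms vanish by the
Riemann--Lebesgue lemma. In every frame, a nontrivial limit requires a definite amount of
the initial data.

By Bessel's inequality, only finitely many of the frames can therefore be mutually
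orthogonal. So one frame accounts for infinitely many intervals, and in it the limit has
infinite $L^4_{t,x}$ norm. Hypothesis~\ref{H:NLS} forces this frame to have unit scale,
so the limit is a solution of \eqref{nlkg} that does not scatter. At the minimal energy,
nothing can be lost in the limit and the convergence is strong (Section~\ref{S:minimal}).
This counting argument is the main new point. Finally, a two-point virial identity
excludes the minimal solution without any need to track its position
(Section~\ref{S:virial}).

Several ingredients are borrowed. Cutting time into intervals with one bubble in each is
Bourgain's idea \cite{B98,B99}, and minimal counterexamples come from \cite{Keraani,KM1}.
The refined Strichartz inequality is proved by the method of \cite{TVV,MVV,BV,Clay}. The
word ``frame'' is taken from \cite{IP}. Continuity of critical flows in the weak topology
was studied in \cite{BG,KVZ}, and Herr and Kwak \cite{HK} use local smoothing to take
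limits of solutions of the cubic NLS. The nonrelativistic limit is treated in \cite{MN}.
Our approximation by piecewise free waves is a simple case of a device of Koch and Tataru
\cite{KT}. The reduction to zero momentum follows \cite{KM2,KSV}, and the virial
functional is modelled on the interaction Morawetz functional of \cite{CKSTT}.

\subsection{Notation}
We write $\omega(\xi):=(1+|\xi|^2)^{1/2}$ and $D:=\omega(-i\nabla)$, and we use the
unitary Fourier transform. For a time interval $I$, we abbreviate $L^p(I\times\R^2)$ to
$L^p(I)$ and put $S_I(u):=\|u\|_{L^4(I)}^4$. The norm $\|\cdot\|_p$ is taken over the
whole domain, $\R^2$ or $\R^3$. We say that intervals $J_n$ converge to $J$ if their
endpoints converge in $[-\infty,\infty]$ and $J$ is the open, possibly empty, interval
between the limits. Throughout, $0<E_*<E_{\max}$, and $\A(E_*)$ is the set of admissible
solutions with energy at most $E_*$.

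\section{Basic tools}

\subsection{Strichartz estimates}
Define $[Tf](t):=D^{-1/2}e^{-itD}f$. Strichartz \cite{Str} proved that
\begin{equation}\label{strich}
\|Tf\|_{L^4(\R^3)}\lesssim\|f\|_{L^2(\R^2)}.
\end{equation}
We will need the inhomogeneous version for rescalings of $T$ as well. Consider any operator
$[Af](s)=m(-i\nabla)e^{-is\varphi(-i\nabla)}f$ with $\varphi$ real, $|m|\le1$, and
$\|A\|_{L^2\to L^4}\le\|T\|_{L^2\to L^4}$. Given $f\in L^2$ and $F\in L^{4/3}(\R^3)$, let
\begin{equation}\label{ZV}
Z(s):=f-i\mu A^*\bigl(\one_{(-\infty,s]}F\bigr),\qquad V(s):=[AZ(s)](s).
\end{equation}
Duality and the Christ--Kiselev lemma \cite{CK} (which applies as $\frac43<4$) give
\begin{equation}\label{inhom}
\|Z(s)-Z(s')\|_2\lesssim\|F\|_{L^{4/3}([s',s])},\qquad
\|V-Af\|_{L^4((-\infty,s])}\lesssim\|F\|_{L^{4/3}((-\infty,s])}
\end{equation}
for $s'<s$, with absolute constants.

\subsection{Elliptic estimates}
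We have $E(Q)=\frac12M(Q)$, as well as the sharp Gagliardo--Nirenberg inequality
\cite{Weinstein}
\begin{equation}\label{GN}
\tfrac12\|f\|_4^4\le\frac{M(f)}{M(Q)}\|\nabla f\|_2^2 .
\end{equation}
Thus, if $0<\delta\le1$ and either $\mu=1$ or $M(f)\le(1-\delta)M(Q)$, then
\begin{equation}\label{positive}
\int_{\R^2}|\nabla f|^2+\tfrac\mu2f^4\,dx\ge\delta\|\nabla f\|_2^2
\qquad\text{and so}\qquad 2E(f,g)\ge\delta\|(f,g)\|_\HH^2 .
\end{equation}

\section{Local theory}

The map $u\mapsto u^3$ is Lipschitz from bounded sets of $H^1$ to $L^2$. This gives local
existence, uniqueness, and continuous dependence in $\HH$, and a solution persists as long
as it is bounded in $\HH$. In particular, $S_I(u)<\infty$ for compact intervals $I$ of
existence. Data in $C_c^\infty$ lead to smooth solutions supported in a region
$|x|\le R+|t|$. See, for example, \cite{Strauss}. The first lemma below is also standard;
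compare \cite{PS,KSV}.

\begin{lemma}[Coercivity]\label{L:coercive}
Admissibility is preserved along any continuous path in $\HH$ on which $E<E_{\max}$.
Admissible solutions are global and obey
\begin{equation}\label{coercive}
\|u(t)\|_2^2+\|u_t(t)\|_2^2\le2E(u),\qquad\|\nabla u(t)\|_2^2+\|u_t(t)\|_2^2\le2E(u),
\end{equation}
the second inequality being strict unless $u(t)=0$.
\end{lemma}

\begin{proof}
Only $\mu=-1$ needs discussion. With $m=\|u\|_2^2$ and $k=\|\nabla u\|_2^2$, \eqref{GN} gives
\[
M(Q)>2E\ge\|u_t\|_2^2+m+k-\frac{mk}{M(Q)},\qquad\text{whence}\qquad(M(Q)-m)(M(Q)-k)>0.
\]
So $m<M(Q)$ persists by continuity, and then $k<M(Q)$ too. The left-hand inequality now
yields \eqref{coercive}, and with it global existence.
\end{proof}

To an admissible solution $u$ we associate $z(t):=e^{itD}(D^{1/2}u+iD^{-1/2}u_t)(t)$. Then
$\|z(t)\|_{H^{1/2}}^2=\|\vec u(t)\|_\HH^2\le4E(u)$, and \eqref{nlkg} becomes
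\begin{equation}\label{duhamel}
u(t)=\Re\,[Tz(t)](t),\qquad z(b)-z(a)=-i\mu T^*\bigl(\one_{[a,b]}u^3\bigr).
\end{equation}
The linear solution with the same data as $u$ at time $a$ is $u^{\lin}_a:=\Re Tz(a)$. By
\eqref{inhom} and time reversal,
\begin{equation}\label{nearlinear}
\|u-u^{\lin}_a\|_{L^4(I)}\le C_0\|u\|_{L^4(I)}^3\qquad\text{whenever }a\in I.
\end{equation}
Fix once and for all $\eta>0$ with $C_0\eta^2\le\frac14$. A continuity argument shows that
\begin{equation}\label{small}
a\in I\text{ and }\|u^{\lin}_a\|_{L^4(I)}\le\eta/2\quad\Longrightarrow\quad\|u\|_{L^4(I)}\le\eta.
\end{equation}

\begin{lemma}[Scattering]\label{L:scatter}
If $u$ is admissible and $S_\R(u)<\infty$, then $u$ scatters in $\HH$ in both time directions.
\end{lemma}

\begin{proof}
The fractional Leibniz rule \cite{GO} gives
$\|D^{1/2}(u^3)\|_{L^{4/3}(I)}\lesssim\|u\|_{L^4(I)}^2\|D^{1/2}u\|_{L^4(I)}$.
Applying $D^{1/2}$ to \eqref{duhamel}, we find
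\[
\|D^{1/2}u\|_{L^4(I)}\lesssim E(u)^{1/2}+\|u\|_{L^4(I)}^2\|D^{1/2}u\|_{L^4(I)}.
\]
The left side is finite for compact $I$, by \eqref{strich} and $u^3\in L^\infty_tL^2_x$.
Splitting $\R$ into finitely many intervals on which $\|u\|_{L^4}$ is small, we obtain
$D^{1/2}(u^3)\in L^{4/3}(\R^3)$. Hence $z(t)$ converges in $H^{1/2}$ as $t\to\pm\infty$,
which is the claim.
\end{proof}

\begin{lemma}[Weak continuity]\label{L:weak}
Let $u_n\in\A(E_*)$ and suppose that $\vec u_n(0)$ converges weakly in $\HH$. Then the
solution $U$ with the limiting data is admissible, $\vec u_n(t)\wto\vec U(t)$ for each $t$,
and $u_n\to U$ in $L^4_{\loc}(\R^3)$. Moreover, $E(U)\le\liminf E(u_n)$. If
$E(u_n)\to E(U)$, then $\vec u_n(t)\to\vec U(t)$ strongly for each $t$.
\end{lemma}

\begin{proof}
The sequence $\vec u_n$ is bounded in $L^\infty_t\HH$ and $\partial_t\vec u_n$ is bounded in
$L^\infty_t(L^2\times H^{-1})$. By the Arzel\`a--Ascoli and Rellich theorems, any
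subsequence has a further subsequence along which $\vec u_n(t)$ converges weakly for all
$t$ and $u_n$ converges in $L^p_{\loc}(\R^3)$ for all $p<\infty$. The limit obeys the Duhamel
formula, so it is $U$. For each $t$, the Brezis--Lieb lemma \cite{BL} gives
\[
E(u_n)=E(U)+E\bigl(\vec u_n(t)-\vec U(t)\bigr)+o(1).
\]
Also, $M(U(t))+M(u_n(t)-U(t))=M(u_n(t))+o(1)\le2E_*+o(1)$, and $2E_*<M(Q)$ if $\mu=-1$.
So \eqref{positive} applies to $\vec u_n(t)-\vec U(t)$ for large $n$, with $\delta$
independent of $n$. The remaining claims follow.
\end{proof}

\begin{lemma}[Removing the momentum]\label{L:boost}
Let $u$ be admissible, $L<S_\R(u)$, and $\varepsilon>0$. Then there is an admissible
$\tilde u$ with $P(\tilde u)=0$, $E(\tilde u)\le E(u)+\varepsilon$, and $S_\R(\tilde u)>L$.
\end{lemma}

\begin{proof}
By density, Lemma~\ref{L:weak}, and Fatou's lemma, we may assume that $u$ has
$C_c^\infty$ data. We may also assume that $P(u)=(p,0)$ with $p>0$. Then $p<E(u)$, by
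\eqref{coercive}. The functions
\[
u^\sigma(t,x):=u(t\cosh\sigma+x_1\sinh\sigma,\ x_1\cosh\sigma+t\sinh\sigma,\ x_2)
\]
are smooth solutions with $S_\R(u^\sigma)=S_\R(u)$. They have compact support in $x$,
locally uniformly in $(t,\sigma)$. As
$\partial_\sigma u^\sigma=(x_1\partial_t+t\partial_1)u^\sigma$, integration by parts at
$t=0$ gives
\[
\partial_\sigma E(u^\sigma)=-P_1(u^\sigma),\qquad\partial_\sigma P_1(u^\sigma)=-E(u^\sigma),
\qquad\partial_\sigma P_2(u^\sigma)=0.
\]
Thus $P_1(u^\sigma)=p\cosh\sigma-E(u)\sinh\sigma$, which first vanishes at some
$\sigma_*>0$. The energy decreases on $[0,\sigma_*]$, so $\tilde u:=u^{\sigma_*}$ is
admissible by Lemma~\ref{L:coercive}.
\end{proof}

\section{A refined Strichartz inequality}\label{S:refined}

For $\lambda>0$, $\nu\in\R^2$, and $(t,x)\in\R^3$, define a unitary operator
$G=G(\lambda,\nu,t,x)$ on $L^2(\R^2)$ by
\begin{equation}\label{G}
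\widehat{Gf}(\xi):=e^{it\omega(\xi)-ix\cdot\xi}\,\lambda\hat f(\lambda(\xi-\nu)).
\end{equation}
Let $\hat\psi:=\one_{[0,1)^2}$ and let $N\ge1$ be a power of two. An \emph{$N$-packet} is a
function $G\psi$ whose Fourier support $\kappa=\nu+[0,\lambda^{-1})^2$ is a dyadic square
contained in $[-N,N)^2$. If $f_\kappa$ denotes the Fourier restriction of $f$ to $\kappa$, then
\begin{equation}\label{packet}
\langle f,G\psi\rangle=2\pi\lambda\,[e^{-itD}f_\kappa](x).
\end{equation}

We use Tao's theorem for elliptic surfaces. The form stated here, which is uniform in $r$,
is a special case of \cite[Theorem~1.8]{Candy}.

\begin{theorem}[Bilinear restriction, \cite{Tao}]\label{T:Tao}
Let $\frac53<q\le2$. If $\kappa,\kappa'\subset[-N,N)^2$ are squares of side $r$ with
$r\le\dist(\kappa,\kappa')\le6r$, then
\[
\bigl\|e^{-itD}f_\kappa\,e^{-itD}g_{\kappa'}\bigr\|_{L^q(\R^3)}
\lesssim_{N,q}r^{2-4/q}\|f_\kappa\|_2\|g_{\kappa'}\|_2 .
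\]
\end{theorem}

\begin{proposition}[Refined Strichartz]\label{P:refined}
There is $\beta\in(0,1)$ such that, if $\hat f$ is supported in $[-N,N)^2$, then
\[
\|e^{-itD}f\|_{L^4(\R^3)}\lesssim_N\|f\|_2^{1-\beta}a^\beta,\qquad\text{where}\quad
a:=\sup\{|\langle f,G\psi\rangle|:G\psi\text{ is an $N$-packet}\}.
\]
\end{proposition}

\begin{proof}
Normalize $\|f\|_2=1$ and put $v:=e^{-itD}f$ and $v_\kappa:=e^{-itD}f_\kappa$. For dyadic
squares in $[-N,N)^2$ of the same side $r$, write $\kappa\sim\kappa'$ if they do not touch
but their parents do. The sets $\kappa\times\kappa'$ partition $[-N,N)^4$ minus the
diagonal, so $v^2=\sum_{\kappa\sim\kappa'}v_\kappa v_{\kappa'}$. As $\omega$ is uniformly
convex on bounded sets, the spacetime Fourier transform of $v_\kappa v_{\kappa'}$ is
supported where
\[
\xi\in\kappa+\kappa'\qquad\text{and}\qquad-\tau-2\omega(\xi/2)\sim_Nr^2 .
\]
These sets have bounded overlap, so
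$\|v\|_4^4\lesssim_N\sum_{\kappa\sim\kappa'}\|v_\kappa v_{\kappa'}\|_2^2$.

Interpolating Theorem~\ref{T:Tao} with
$\|e^{-itD}f\,e^{-itD}g\|_\infty\le\|\hat f\|_1\|\hat g\|_1$, we find $p,q\in(1,2)$ for which
\[
\|v_\kappa v_{\kappa'}\|_q\lesssim_Nr^{2-4/q}b_\kappa b_{\kappa'},\qquad
b_\kappa:=|\kappa|^{1/2-1/p}\|\hat f\|_{L^p(\kappa)}.
\]
By \eqref{packet}, $\|v_\kappa v_{\kappa'}\|_\infty\le r^2a^2$. Each $\kappa$ has $O(1)$
partners, so H\"older's inequality gives
$\|v\|_4^4\lesssim_Na^{4-2q}\sum_\kappa b_\kappa^{2q}$.

It remains to show that this sum is bounded. Let $g:=|\hat f|$. Let $b_\kappa'$ and
$b_\kappa''$ be the contributions to $b_\kappa$ of the regions $g>|\kappa|^{-1/2}$ and
$g\le|\kappa|^{-1/2}$. Summing geometric series, after using H\"older in the second line,
\begin{align*}
\sum_\kappa(b_\kappa')^p&\le\int g(\xi)^p
 \sum_{\kappa\ni\xi,\ |\kappa|>g(\xi)^{-2}}|\kappa|^{p/2-1}\,d\xi\lesssim\int g^2=1,\\
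\sum_\kappa(b_\kappa'')^{2q}&\le\int g(\xi)^{2q}
 \sum_{\kappa\ni\xi,\ |\kappa|\le g(\xi)^{-2}}|\kappa|^{q-1}\,d\xi\lesssim\int g^2=1.
\end{align*}
Since $\ell^p\subset\ell^{2q}$, the proposition follows with $\beta=1-q/2$.
\end{proof}

We apply this to the Duhamel term, rather than to the data. This ties the packet to a
prescribed time interval.

\begin{lemma}[Bubbles]\label{L:bubble}
There are $N$ and $c>0$, depending only on $E_*$, with the following property. If
$u\in\A(E_*)$ and $\|u\|_{L^4(I)}=\eta$ on a compact interval $I$, then there is an
$N$-packet $G\psi$ with
\[
\Bigl|\iint_{I\times\R^2}u^3\,\overline{TG\psi}\,dx\,dt\Bigr|\ge c.
\]
\end{lemma}

\begin{proof}
Let $I=[a,b]$ and $g:=T^*(\one_Iu^3)$, so that the integral is $\langle g,G\psi\rangle$. By
\eqref{duhamel}, $\|g\|_{H^{1/2}}\le4\sqrt{E_*}$. By \eqref{nearlinear},
\[
\Re\langle z(a),g\rangle=\iint_{I\times\R^2}u^{\lin}_a\,u^3\ge\eta^4-C_0\eta^6\ge\tfrac34\eta^4,
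\]
so $\|g\|_2\gtrsim_{E_*}1$. As $\|g\|_2^2=\langle Tg,\one_Iu^3\rangle\le\eta^3\|Tg\|_4$, we
get $\|Tg\|_4\gtrsim_{E_*}1$. Let $f$ be the Fourier restriction of $g$ to $[-N,N)^2$. By
\eqref{strich}, $\|T(g-f)\|_4\lesssim N^{-1/2}\sqrt{E_*}$. Since $D^{-1/2}$ is bounded on
$L^4_x$, choosing $N=N(E_*)$ large gives $\|e^{-itD}f\|_4\gtrsim_{E_*}1$. Now apply
Proposition~\ref{P:refined}.
\end{proof}

\section{Frames}\label{S:frames}

\begin{definition}[Frames]
A \emph{frame} is a sequence $G_n=G(\lambda_n,\nu_n,t_n,x_n)$ that is either a \emph{unit
frame}, meaning $(\lambda_n,\nu_n)\equiv(1,0)$, or a \emph{large frame}, meaning
$\lambda_n\to\infty$ and $\nu_n\to\nu\in\R^2$.
\end{definition}

A frame comes with the rescaled time $s_n(t):=(t-t_n)/\lambda_n^2$ and the rescaling
\[
[\Rn u](s,y):=\lambda_n\,u\bigl(t_n+\lambda_n^2s,\ x_n+\lambda_n^2s\nabla\omega(\nu_n)+\lambda_ny\bigr),
\]
which preserves the $L^4(\R^3)$ norm and the $L^2$ norm of each time slice. Substituting
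$\xi=\nu_n+\zeta/\lambda_n$ in \eqref{G}, we find
\begin{equation}\label{conj}
\Rn TG_nf=e^{i\theta_n}T_nf,\qquad\theta_n(s,y):=\lambda_n\nu_n\cdot y-\lambda_n^2s/\omega(\nu_n),
\end{equation}
where $[T_nf](s)$ is obtained from $f$ by the Fourier multiplier
$\omega(\nu_n+\zeta/\lambda_n)^{-1/2}e^{-is\omega_n(\zeta)}$ and
\[
\omega_n(\zeta):=\lambda_n^2\bigl[\omega(\nu_n+\zeta/\lambda_n)-\omega(\nu_n)\bigr]
-\lambda_n\nabla\omega(\nu_n)\cdot\zeta .
\]
In particular, $\|T_n\|_{L^2\to L^4}=\|T\|_{L^2\to L^4}$. In a unit frame, $T_n$ does not
depend on $n$ and we call it $T_\infty$. In a large frame, we put
\[
\gamma:=\omega(\nu),\quad H:=\nabla^2\omega(\nu),\quad
\omega_\infty(\zeta):=\tfrac12\zeta\cdot H\zeta,\quad
[T_\infty f](s):=\gamma^{-1/2}e^{-is\omega_\infty(-i\nabla)}f .
\]
The eigenvalues of $H$ are $\gamma^{-1}$ and $\gamma^{-3}$, and $\omega_n\to\omega_\infty$
in $C^\infty_{\loc}$. In both cases, the $\omega_n$ are uniformly smooth and uniformly
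convex on each ball. So for $a$ in a bounded subset of $C_c^\infty(\R^2)$, stationary phase gives
\begin{equation}\label{disp}
\Bigl|\int e^{iy\cdot\zeta-is\omega_n(\zeta)}a(\zeta)\,d\zeta\Bigr|\lesssim(1+|s|)^{-1}
\qquad\text{uniformly in $n$ and $y$.}
\end{equation}

\begin{lemma}[Linear limits]\label{L:linear}
In any frame, the following hold.
\begin{enumerate}
\item[(i)] $T_nf\to T_\infty f$ in $L^4(\R^3)$ for every $f\in L^2$.
\item[(ii)] If $f_n$ is bounded in $L^2$, then $T_nf_n$ is precompact in $L^2_{\loc}(\R^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $\hat f\in C_c^\infty$. For each $s$ there is convergence in
$L^2_y\cap L^\infty_y$, and \eqref{disp} gives $\|[T_nf](s)\|_4^4\lesssim(1+|s|)^{-2}$.
Now use dominated convergence in $s$.

(ii) The contribution of the frequencies $|\zeta|\le\rho$ is uniformly bounded and
Lipschitz, hence precompact. So it suffices to prove that, if $K\subset\R^3$ is compact,
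$\|f_n\|_2\le1$, and $\hat f_n$ vanishes for $|\zeta|\le\rho$, then
$\limsup\|T_nf_n\|_{L^2(K)}^2\lesssim\rho^{-1}$. In a unit frame this is due to the factor
$\omega^{-1/2}$. In a large frame it is the local smoothing effect \cite{CS,Sj,Vega}, which
we verify directly.

Choose a Schwartz function $\chi\ge\one_K$ on $\R^3$ whose Fourier transform is supported in
the unit ball. Then
\[
\iint\chi|T_nf_n|^2\lesssim\iint_{\Sigma_n}|\hat f_n(\zeta)||\hat f_n(\zeta')|\,d\zeta\,d\zeta',
\]
where $\Sigma_n$ is the set on which $|\zeta-\zeta'|\le1$ and
$|\omega_n(\zeta)-\omega_n(\zeta')|\le1$. Since $0\le\nabla^2\omega_n\le1$, we have
$|\nabla\omega_n(\zeta)\cdot(\zeta'-\zeta)|\le2$ on $\Sigma_n$. So the section of $\Sigma_n$
at $\zeta$ has measure $O(|\nabla\omega_n(\zeta)|^{-1})$. By convexity, for $|\zeta|\ge\rho$,
\[
|\nabla\omega_n(\zeta)|\ge\min_{|e|=1}e\cdot\nabla\omega_n(\rho e)\longrightarrow\gamma^{-3}\rho .
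\]
Schur's test completes the proof.
\end{proof}

We call two frames $G_n$ and $G_n'$ \emph{orthogonal} if $G_n^{-1}G_n'\to0$ in the weak
operator topology. This relation is symmetric.

\begin{lemma}[Orthogonality]\label{L:orth}
If two frames are not orthogonal, then along a subsequence $G_n^{-1}G_n'f$ converges in
$L^2$ for every $f\in L^2$.
\end{lemma}

\begin{proof}
By \eqref{G}, the Fourier transform of $G_n^{-1}G_n'f$ has the form
\[
e^{i(\alpha_n+y_n\cdot\zeta-\sigma_n\omega_n(\zeta))}\rho_n\hat f(\rho_n\zeta+\beta_n),
\qquad\alpha_n,\sigma_n\in\R,\quad y_n,\beta_n\in\R^2,\quad\rho_n>0.
\]
Along a subsequence, $|\langle G_n^{-1}G_n'f,g\rangle|\gtrsim1$ for some
$\hat f,\hat g\in C_c^\infty$. This pairing is $O(\min\{\rho_n,\rho_n^{-1}\})$, so
$\rho_n\sim1$. The supports must meet, so $\beta_n$ is bounded. Then \eqref{disp} shows that
$\sigma_n$ is bounded, and integration by parts shows that $y_n$ is bounded. Now pass to a
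subsequence along which $e^{i\alpha_n},\rho_n,\beta_n,\sigma_n$, and $y_n$ converge.
\end{proof}

\section{NLS as a weak limit}\label{S:limits}

Fix a frame, solutions $u_n\in\A(E_*)$, and times $b_n>0$ with
$\sup_nS_{[0,b_n]}(u_n)<\infty$. Put
\begin{equation}\label{Fn}
J_n:=s_n([0,b_n]),\qquad F_n:=\one_{J_n}e^{-i\theta_n}(\Rn u_n)^3 .
\end{equation}
The $F_n$ are bounded in $L^{4/3}(\R^3)$. By \eqref{conj}, for each interval
$I\subset[0,b_n]$ and each $f\in L^2$,
\begin{equation}\label{pairing}
\iint_{I\times\R^2}u_n^3\,\overline{TG_nf}=\iint_{s_n(I)\times\R^2}F_n\,\overline{T_nf}.
\end{equation}

\begin{proposition}[Nonlinear limits]\label{P:limit}
Suppose that $J_n\to J$, that $G_n^{-1}z_n(0)\wto\phi$ in $L^2$, and that $F_n\wto F$ in
$L^{4/3}$.
\begin{enumerate}
\item[(i)] $\|\phi\|_2\gtrsim\min\{1,\|F\|_{4/3}^{1/3}\}$, with an absolute constant.
\item[(ii)] If the frame is large and Hypothesis~\ref{H:NLS} holds, then
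$\|F\|_{4/3}\le C(E_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $Z_n,V_n$ by \eqref{ZV} with $(A,f,F)$ replaced by $(T_n,G_n^{-1}z_n(0),F_n)$, and
define $Z,V$ likewise from $(T_\infty,\phi,F)$. By \eqref{inhom}, $V_n$ and $V$ are bounded
in $L^4\cap L^\infty_sL^2_y$. By \eqref{duhamel} and \eqref{pairing},
$Z_n(s_n(t))=G_n^{-1}z_n(t)$ for $t\in[0,b_n]$. Hence
\begin{equation}\label{uV}
\Rn u_n=\Re(e^{i\theta_n}V_n)\qquad\text{on }J_n\times\R^2 .
\end{equation}

\emph{Step 1: $V_n\to V$ in $L^3_{\loc}(\R^3)$.} By Lemma~\ref{L:linear}(i),
$Z_n(s)\wto Z(s)$ for each $s$, and so $V_n(s)\wto V(s)$. In view of the $L^4$ bound, it
suffices to show that $V_n$ is precompact in $L^2_{\loc}$. Given $m\geq1$, divide $\R$ into
$m$ intervals $K_n^i$ with $\|F_n\|_{L^{4/3}(K_n^i)}\lesssim m^{-3/4}$, and let $f_n^i$ be a
value of $Z_n$ on $K_n^i$. By \eqref{inhom},
\[
\Bigl\|V_n-\sum_{i=1}^m\one_{K_n^i}T_nf_n^i\Bigr\|_{L^\infty_sL^2_y}\lesssim m^{-3/4}.
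\]
For fixed $m$, the sum is precompact in $L^2_{\loc}$: use Lemma~\ref{L:linear}(ii) and pass
to a subsequence along which the intervals converge. As $m$ is arbitrary, $V_n$ is
precompact too.

\emph{Step 2: identification of $F$.} By Step~1 and \eqref{uV},
\[
F_n-\tfrac18\one_J\bigl(e^{2i\theta_n}V^3+3|V|^2V+3e^{-2i\theta_n}|V|^2\overline V
+e^{-4i\theta_n}\overline V^3\bigr)\to0\qquad\text{in }L^1_{\loc}.
\]
In a unit frame, $\theta_n=-s$, and so $|F|\le|V|^3$. In a large frame,
$|\partial_s\theta_n|\to\infty$, so the Riemann--Lebesgue lemma gives
$F=\frac38\one_J|V|^2V$.

In either case, \eqref{inhom} shows that the continuous function
$X(s):=\|V\|_{L^4((-\infty,s])}$ obeys $X\lesssim\|\phi\|_2+X^3$. Also $X(-\infty)=0$. If
$\|\phi\|_2$ is small, it follows that $\|F\|_{4/3}^{1/3}\le\|V\|_4\lesssim\|\phi\|_2$. This
proves (i).

\emph{Step 3: proof of \textup{(ii)}.} We may assume $J\neq\emptyset$. By Step~2 and
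\eqref{ZV}, $V\in C_sL^2_y\cap L^4$ solves
\[
iV_s+\tfrac12\nabla\cdot(H\nabla V)=\tfrac{3\mu}{8\gamma}|V|^2V\qquad\text{on }J
\]
in the Duhamel sense. So $w(s,y):=(\frac3{8\gamma})^{1/2}V(s,(H/2)^{1/2}y)$ solves the
equation in \eqref{nls} on $J$. As $\det H=\gamma^{-4}$,
\begin{equation}\label{wV}
M(w(s))=\tfrac34\gamma M(V(s)),\qquad\|w\|_{L^4(J)}^4=\tfrac9{32}\|V\|_{L^4(J)}^4 .
\end{equation}

We must bound the mass. Fix a nondegenerate compact interval $J'\subset J$ and work in
$L^2(J'\times\R^2)$. Put $h_n:=\Rn u_n$ and $k_n:=\Rn\partial_tu_n$. By \eqref{coercive},
$\|h_n\|^2+\|k_n\|^2\le2E_*|J'|$. By \eqref{uV} and Step~1, $e^{-i\theta_n}h_n\wto\frac12V$.
The chain rule gives
\[
e^{-i\theta_n}k_n=\bigl(\lambda_n^{-2}\partial_s-\lambda_n^{-1}\nabla\omega(\nu_n)\cdot\nabla_y
-i\omega(\nu_n)\bigr)(e^{-i\theta_n}h_n),
\]
and so $e^{-i\theta_n}k_n\wto-\frac{i\gamma}2V$. Now, if $g_n$ is real and
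$e^{-i\theta_n}g_n\wto B$, then
\[
\langle g_n,\Re(e^{i\theta_n}B)\rangle\to\|B\|^2\qquad\text{and}\qquad
\|\Re(e^{i\theta_n}B)\|^2\to\tfrac12\|B\|^2,
\]
so that $\liminf\|g_n\|^2\ge2\|B\|^2$. Applying this to $h_n$ and $k_n$ yields
\[
\gamma\|V\|^2\le\tfrac12(1+\gamma^2)\|V\|^2\le2E_*|J'|.
\]
By \eqref{wV}, $M(w(s))\le\frac32E_*$ for some $s\in J'$. In the focusing case,
$\frac32E_*<\frac34M(Q)$. Solutions of \eqref{nls} are unique in $C_tL^2_x\cap L^4_{t,x}$
(see \cite{Caz}), so Hypothesis~\ref{H:NLS} bounds $\|w\|_{L^4(J)}$ in terms of $E_*$ alone.
Together with \eqref{wV} and $F=\frac38\one_J|V|^2V$, this proves (ii).
\end{proof}

\section{Minimal-energy solutions}\label{S:minimal}

From now on we assume Hypothesis~\ref{H:NLS}. The next proposition takes the place of the
linear and nonlinear profile decompositions. It does not require minimality.

\begin{proposition}[A limit that does not scatter]\label{P:count}
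Let $u_n\in\A(E_*)$ with $S_{[0,\infty)}(u_n)\to\infty$. Then, along a subsequence, there
are points $(t_n,x_n)$ and an admissible solution $U$ such that
\[
\vec u_n(t_n,\cdot+x_n)\wto\vec U(0)\qquad\text{and}\qquad S_{[0,\infty)}(U)=\infty.
\]
Moreover, either \textup{(a)} $t_n\equiv0$, or \textup{(b)} $t_n\to\infty$ and
$S_{(-\infty,0]}(U)<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: one frame for each interval.} Choose $0=a_n^0<a_n^1<\cdots$ so that
$\|u_n\|_{L^4(I_n^k)}=\eta$ on $I_n^k:=[a_n^{k-1},a_n^k]$. For each $k$, this is possible
once $n$ is large. Lemma~\ref{L:bubble} provides an $N$-packet for each $I_n^k$. For fixed
$k$ and along a subsequence, either these packets define a large frame, or they all have
the same dyadic square. In the latter case, we write
$G(\lambda,\nu,t,x)=G(1,0,t,x)G(\lambda,\nu,0,0)$ and absorb the second factor into $\psi$.
By a diagonal argument, we obtain frames $G_n^k$ and unit vectors $\psi^k\in L^2$ with
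\begin{equation}\label{bubbles}
\Bigl|\iint_{I_n^k\times\R^2}u_n^3\,\overline{TG_n^k\psi^k}\Bigr|\ge c
\qquad\text{for each $k\geq1$ and all large $n$.}
\end{equation}
A superscript $j$ will mark objects belonging to the $j$th frame. Let $F_n^{j,K}$ be given
by \eqref{Fn} in that frame, with $b_n=a_n^K$. A further diagonal argument ensures that,
for all $j$, $k$, and $K$,
\[
(G_n^j)^{-1}z_n(0)\wto\phi^j,\qquad s_n^j(I_n^k)\to J^{j,k},\qquad F_n^{j,K}\wto F^{j,K}.
\]
By Lemma~\ref{L:orth}, we may also assume that for all $j$ and $k$, either the two frames are
orthogonal or $(G_n^j)^{-1}G_n^k$ converges strongly. In the second case we say that $j$
\emph{sees} $k$. Clearly $j$ sees $j$.

Suppose that $j$ sees $k$ and that $k\le K$. Then $(G_n^j)^{-1}G_n^k\psi^k$ converges to a
unit vector $\tilde\psi$. By \eqref{pairing} and Lemma~\ref{L:linear}(i), the integral in
\eqref{bubbles} converges to
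$\iint_{J^{j,k}\times\R^2}F^{j,K}\,\overline{T_\infty^j\tilde\psi}$. Therefore
\begin{equation}\label{lower}
\|F^{j,K}\|_{L^{4/3}(J^{j,k})}\gtrsim c.
\end{equation}

\emph{Step 2: counting.} Taking $k=K=j$ in \eqref{lower} and using
Proposition~\ref{P:limit}(i), we get $\|\phi^j\|_2\ge c'$ for all $j$, where $c'=c'(E_*)>0$.
For any finite set $\mathcal J$ of mutually orthogonal frames, the vectors $G_n^j\phi^j$ are
asymptotically orthogonal and $\langle z_n(0),G_n^j\phi^j\rangle\to\|\phi^j\|_2^2$. So by
Bessel's inequality,
\[
(c')^2\,\#\mathcal J\le\sum_{j\in\mathcal J}\|\phi^j\|_2^2\le\limsup_{n\to\infty}\|z_n(0)\|_2^2\le4E_* .
\]
Choose such a set $\mathcal J$ of maximal size. Every $k$ is then seen by a member of
$\mathcal J$, so some $j\in\mathcal J$ sees infinitely many $k$. For this $j$, the intervals
$J^{j,k}$ are disjoint and \eqref{lower} gives
\begin{equation}\label{diverge}
\|F^{j,K}\|_{4/3}\to\infty\qquad\text{as }K\to\infty.
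\end{equation}
By Proposition~\ref{P:limit}(ii), the $j$th frame must be a unit frame. Let $(t_n,x_n)$ be
its parameters.

\emph{Step 3: the limit.} By Lemma~\ref{L:weak}, along a subsequence,
$u_n(\cdot+t_n,\cdot+x_n)$ converges in $L^4_{\loc}$ to an admissible solution $U$, and the
data converge weakly. Let $s^K:=\lim(a_n^K-t_n)\in[-\infty,\infty]$ for $K\geq0$. Then
$|F^{j,K}|=\one_{(s^0,s^K)}|U|^3$. So $S_{(s^0,s^K)}(U)$ is finite for each $K$, and it tends
to infinity by \eqref{diverge}. In particular, $s^0=-\lim t_n<\infty$ and
$S_{(s^0,\infty)}(U)=\infty$.

If $s^0$ is finite, then $u_n(\cdot,\cdot+x_n)\to U(\cdot+s^0,\cdot)$ in $L^4_{\loc}$. By
Lemma~\ref{L:weak}, (a) holds for this translate of $U$. If $s^0=-\infty$, then
$t_n\to\infty$. As $s^K>-\infty$ for large $K$, we have $S_{(-\infty,0]}(U)<\infty$, and so
$S_{[0,\infty)}(U)=\infty$. This is (b).
\end{proof}

Define the critical energy by
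\[
E_c:=\sup\Bigl\{E<E_{\max}:\sup_{u\in\A(E)}S_\R(u)<\infty\Bigr\}.
\]
It is positive, by \eqref{strich} and \eqref{small}. In view of Lemmas~\ref{L:coercive}
and~\ref{L:scatter}, Theorem~\ref{T:main} will follow once we show that $E_c=E_{\max}$.
Suppose instead that $E_c<E_{\max}$, and fix $E_*\in(E_c,E_{\max})$.

\begin{proposition}[Palais--Smale condition]\label{P:PS}
Let $u_n$ be admissible, with $E(u_n)\to E_c$, $S_{(-\infty,0]}(u_n)\to\infty$, and
$S_{[0,\infty)}(u_n)\to\infty$. Then along a subsequence, $\vec u_n(0,\cdot+x_n)\to\vec U(0)$
strongly in $\HH$, for some $x_n\in\R^2$ and some admissible $U$ with
$S_{[0,\infty)}(U)=\infty$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:count}. As $S_\R(U)=\infty$, we have $E(U)\ge E_c$. By
Lemma~\ref{L:weak}, $E(U)=E_c$ and $\vec u_n(t_n+t,\cdot+x_n)\to\vec U(t)$ strongly for each
$t$. It remains to exclude (b).

In that case, choose $\tau$ with $\|U\|_{L^4((-\infty,-\tau])}\le\eta/4$. By
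\eqref{nearlinear}, $\|U^{\lin}_{-\tau}\|_{L^4((-\infty,-\tau])}<\eta/2$. By the strong
convergence at $t=-\tau$, together with \eqref{strich} and \eqref{small}, it follows that
$\|u_n\|_{L^4((-\infty,t_n-\tau])}\le\eta$ for large $n$. Since $t_n\to\infty$, this
contradicts $S_{(-\infty,0]}(u_n)\to\infty$.
\end{proof}

\begin{theorem}[Reduction to a soliton]\label{T:soliton}
If $E_c<E_{\max}$, there is an admissible solution $U$ with $E(U)=E_c$ and $P(U)=0$ that has
the following compactness property: for any times $\tau_n\ge0$, there are $x_n\in\R^2$ such
that a subsequence of $\vec U(\tau_n,\cdot+x_n)$ converges in $\HH$.
\end{theorem}

\begin{proof}
By the definition of $E_c$ and Lemma~\ref{L:boost}, there are admissible $u_n$ with
$P(u_n)=0$, $\limsup E(u_n)\le E_c$, and $S_\R(u_n)\to\infty$. The last property forces
$E(u_n)\to E_c$. After translating in time, we may apply Proposition~\ref{P:PS}. This gives
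$U$ with $E(U)=E_c$, $P(U)=0$, and $S_{[0,\infty)}(U)=\infty$. If $\tau_n\to\infty$, then
Proposition~\ref{P:PS} applies to $U(\cdot+\tau_n)$. If $\tau_n$ has a bounded subsequence,
we use the continuity of $\vec U$.
\end{proof}

\section{Excluding the soliton}\label{S:virial}

\begin{theorem}[No soliton]\label{T:none}
There is no solution with the properties listed in Theorem~\ref{T:soliton}.
\end{theorem}

\begin{proof}
Suppose $U$ is such a solution. We draw two consequences from compactness. First, the density
$h:=U_t^2+|\nabla U|^2+U^2+U^4$ is precompact in $L^1$ modulo translations, so
\begin{equation}\label{tails}
\varepsilon(R):=\sup_{t\ge0}\iint_{|x-y|>R}h(t,x)h(t,y)\,dx\,dy\to0\qquad\text{as }R\to\infty.
\end{equation}
Second,
\begin{equation}\label{gradient}
c_0:=\inf_{\tau\ge0}\int_\tau^{\tau+1}\|\nabla U(t)\|_2^2\,dt>0.
\end{equation}
Otherwise, by continuous dependence, a limit of translates of $U$ would be a solution with
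energy $E_c>0$ whose gradient vanishes for $0\le t\le1$. Such a solution vanishes on
$[0,1]$, which is absurd.

Let $e$ be the energy density of $U$, let $p:=-U_t\nabla U$, and let
$\Theta_{jk}:=\partial_jU\partial_kU+\delta_{jk}(U_t^2-e)$. Summing over repeated indices,
we have
\[
\partial_te+\partial_kp_k=0,\qquad\partial_tp_j+\partial_k\Theta_{jk}=0,\qquad
\Theta_{jj}=U_t^2-U^2-\tfrac\mu2U^4 .
\]
Choose $\chi\in C_c^\infty(\R^2)$ equal to one on the unit ball. For $R\ge1$, put
$a(x):=x\chi(x/R)$ and
\[
W(t):=\iint a(x-y)\cdot p(t,x)\,e(t,y)\,dx\,dy-E_c\int UU_t\,dx .
\]
Then $|W(t)|\lesssim R$ for all $t$, and
\begin{align*}
W'(t)={}&\iint\partial_ka_j(x-y)\bigl[\Theta_{jk}(x)e(y)-p_j(x)p_k(y)\bigr]\,dx\,dy\\
&-E_c\int U_t^2-|\nabla U|^2-U^2-\mu U^4\,dx .
\end{align*}
(The computation is immediate for $C_c^\infty$ data and extends to $U$ by continuous
dependence.) The function $\partial_ka_j$ is bounded uniformly in $R$ and equals
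$\delta_{jk}$ on $\{|x|\le R\}$. So by \eqref{tails},
\[
W'(t)=E_c\int|\nabla U|^2+\tfrac\mu2U^4\,dx-|P(U)|^2+O(\varepsilon(R))\qquad\text{for }t\ge0.
\]
Here $P(U)=0$. In the focusing case, $M(U(t))\le2E_c<M(Q)$, so in both cases
\eqref{positive} applies with a fixed $\delta>0$. By \eqref{gradient}, we may fix $R$ so large
that $W(\tau+1)-W(\tau)\ge\frac12\delta c_0E_c$ for all $\tau\ge0$. This contradicts the
boundedness of $W$.
\end{proof}

Theorems~\ref{T:soliton} and~\ref{T:none} show that $E_c=E_{\max}$. This completes the proof
of Theorem~\ref{T:main}.

\end{document}
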